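\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Main Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\tr}{tr}

\title[Rank-three dual Artin groups by Markov descent]{Dual Coxeter and Artin groups of rank three \\ by Markov descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Delucchi, Paolini, and Salvetti on Coxeter and Artin groups of rank three.
The combinatorics of the noncrossing partition poset follows from a determinant inequality and a skew-symmetric form.
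In the hyperbolic case, descent on an equation of Markov type orders the factorizations of a Coxeter element, and building the interval complex in this order produces the Artin presentation one relation at a time.
This yields the isomorphism between the dual and the standard Artin group, a Garside structure, the $K(\pi,1)$ property, a solution to the word problem, and the center.
\end{abstract}

\maketitle

\section{Introduction}

The $K(\pi,1)$ conjecture predicts that the orbit configuration space $Y_W$ of a Coxeter group $W$ is a classifying space for the Artin group $G_W$.
Deligne proved it for finite $W$ \cite{Del72}.
Paolini and Salvetti proved it for affine $W$ \cite{PS21}, using the dual presentations developed in \cite{Bes03,BW02,MS17}.
Delucchi, Paolini, and Salvetti then carried the dual theory over to the hyperbolic triangle groups, and so completed it in rank three \cite{DPS24}.
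The purpose of this paper is to give a simpler proof of their two main theorems.

\subsection{The dual approach}
Fix a Coxeter element $w\in W$.
The prefixes of its shortest factorizations into reflections form the noncrossing partition poset $[1,w]$.
This poset determines the interval complex $K_W$, whose fundamental group is the dual Artin group $W_w$.
When $[1,w]$ is a lattice, Garside theory applies to $W_w$ and shows that $K_W$ is aspherical.
The main difficulty is to compare $K_W$, which usually has infinitely many cells, with $Y_W$.

In \cite{DPS24}, the poset is studied through the chambers that meet the axis of $w$, with the help of McMullen's theorem on minimal spectral radii.
The comparison passes through four subcomplexes of $K_W$ and three discrete Morse matchings, one of which is taken over from \cite[Section 8]{PS21}.

Several of the conclusions have other proofs.
Gobet gave two uniform proofs of the lattice property in rank three \cite{Gob23,Gob26}.
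Wegener proved part (iii) of Main Theorem \ref{main1} below in every rank, by reduction to the representation theory of hereditary algebras \cite{Weg26}.
O'Brien proved that $G_W\cong W_w$ in every rank when all labels are at least $4$, by studying Hurwitz orbits through simple loops \cite{OB26}.
In rank three, the $K(\pi,1)$ conjecture, the word problem, and the center are also covered by \cite{Hen85,CD95}, \cite{Che98}, and \cite{JS23}, respectively.
A proof of the $K(\pi,1)$ conjecture for all Artin groups, which does not use dual presentations, has been announced in \cite{OAI26}.
None of these results is used here.
For EL-shellability and for the isomorphism $G_W\cong W_w$, we know of no proof covering all of rank three other than that of \cite{DPS24}.

\subsection{Contributions}
We reprove the following results of \cite{DPS24}.

\begin{mainthm}[Dual structure]\label{main1}
For every Coxeter element $w$ of a rank-three Coxeter system $(W,S)$:
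\begin{enumerate}[(i)]
\item the poset $[1,w]$ is a lattice;
\item it is EL-shellable;
\item each $u\in[1,w]$ is a Coxeter element of the group generated by the reflections below $u$;
\item the natural map $G_W\to W_w$ is an isomorphism.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[Artin groups]\label{main2}
Every Artin group $G_W$ of rank three
\begin{enumerate}[(i)]
\item is a Garside group;
\item satisfies the $K(\pi,1)$ conjecture;
\item has solvable word problem;
\item has trivial center, if $W$ is infinite and irreducible.
\end{enumerate}
\end{mainthm}

Irreducibility in the last item is tacit in the statement of \cite{DPS24}.
It excludes only the type $A_1\times\tilde A_1$, where $G_W=\Z\times F_2$ has center $\Z$.

The idea is to view the factorizations $w=r_1r_2r_3$, up to cyclic rotation, as triangles glued by Hurwitz moves.
Each triangle gives a solution of $x^2+y^2+z^2-xyz=C$, where $C>4$ exactly when $W$ is hyperbolic.
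In that case we list the triangles by increasing $x^2+y^2+z^2$.
Two elementary inequalities show that each triangle after the first either brings a new vertex or closes up the cycle of triangles around a vertex of the first one.
In $K_W$, a step of the first kind leaves the homotopy type unchanged, and a step of the second kind attaches one Artin relation.

No Morse matching, axial chamber, or spectral radius bound is needed, and no result of \cite{DPS24} is used.
Besides Garside theory and the Salvetti complex, the inputs are two facts valid in all Coxeter groups: reflection subgroups have canonical generators, and the Hurwitz action on the factorizations of $w$ is transitive.
As in \cite{DPS24}, we quote the earlier literature on the finite types and on $\tilde A_2,\tilde C_2,\tilde G_2$, but we do so only for Main Theorem \ref{main1}(iv) and Main Theorem \ref{main2}(ii).

Some of the ideas come from elsewhere.
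The skew-symmetric form is that of Reading and Speyer \cite{RS11}.
Its behavior on factorizations is familiar from exceptional sequences \cite{HK16} and is proved for all Coxeter groups in \cite{Gob26}.
Our proof of the lattice property is essentially the dimension argument of \cite{DPS24,Gob26}.
The zigzags of Section \ref{sec:complex} are the fiber components of \cite{PS21}, and descent on the distance from the axis is used for a part of $K_W$ in \cite[Section 6]{DPS24}.
Descent on cubics of the above form goes back to Markov; see \cite{Bow98} for its use on the Farey tessellation and \cite{BBH11,FT19} for rank-three quivers and triples of reflections.
Our triangles are analogs of the sequences of elliptic generators of punctured torus groups \cite{DS08}.

\subsection{Structure}
Section \ref{sec:prelim} states the results that we quote.
Sections \ref{sec:factorizations} and \ref{sec:poset} prove the first three parts of Main Theorem \ref{main1}, for all types at once.
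Section \ref{sec:descent} carries out the descent and Section \ref{sec:complex} applies it to $K_W$.
The remaining claims are deduced in Section \ref{sec:consequences}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Coxeter groups}
Our reference is \cite{Hum90}.
Throughout, $S=\{a,b,c\}$ and $w=abc$.
For distinct $s,t\in S$, let $m_{st}$ be the order of $st$ and put $\kappa_{st}=2\cos(\pi/m_{st})\in[0,2]$.
Let $V$ be the real vector space with basis $\alpha_a,\alpha_b,\alpha_c$, equipped with the symmetric form given by $B(\alpha_s,\alpha_s)=2$ and $B(\alpha_s,\alpha_t)=-\kappa_{st}$.
A reflection $r\in W$ has a positive root $\beta_r$ and acts on $V$ by $\gamma\mapsto\gamma-B(\gamma,\beta_r)\beta_r$.
Determinants are taken in the above basis, and the \emph{height} of a root is the sum of its coordinates.
Since $W$ is discrete in $\mathrm{GL}(V)$, only finitely many positive roots have height below a given bound.

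The determinant of $B$ is $2(4-C)$, where
\[ C=\kappa_{ab}^2+\kappa_{ac}^2+\kappa_{bc}^2+\kappa_{ab}\kappa_{ac}\kappa_{bc}. \]
If $C<4$, then $W$ is finite.
If $C=4$, then $W$ has type $\tilde A_2$, $\tilde C_2$, $\tilde G_2$, or $A_1\times\tilde A_1$.
If $C>4$, then $W$ is \emph{hyperbolic}: it is irreducible, $B$ has signature $(2,1)$, and $W$ acts on $\HH^2$ as a reflection group with a locally finite set of walls.

\subsection{Reflection subgroups}

\begin{theorem}[{\cite{Deo89}, \cite[Theorems 3.3 and 4.4]{Dye90}}]\label{thm:dyer}
A subgroup $W'\subseteq W$ generated by reflections has exactly one generating set of reflections whose positive roots have all their pairwise products in $\{-2\cos(\pi/m)\mid m=2,3,\dotsc\}\cup(-\infty,-2]$.
These \emph{canonical generators} make $W'$ a Coxeter group, and every reflection in $W'$ is conjugate in $W'$ to one of them.
\end{theorem}

Let $P\subseteq V$ be a plane spanned by roots, and let $W_P$ be generated by the reflections with root in $P$.
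This group acts trivially on $V/P$, so all its reflections have their roots in $P$.
It has exactly two canonical generators, because among three positive roots in $P$ one is a positive combination of the other two.
We call them the \emph{canonical pair} of $P$.
The uniqueness in Theorem \ref{thm:dyer} gives the following criterion.
\begin{enumerate}[(S)]
\item If three reflections generate $W$, and any two of them are the canonical pair of the plane spanned by their roots, then they are the elements of $S$.
\end{enumerate}

Let $p,q$ be the canonical pair of $P$, let $\kappa=-B(\beta_p,\beta_q)$, and let $m$ be the order of $pq$.
Then $m<\infty$ if and only if $\kappa<2$.
We read $\Z/m$ as $\Z$ when $m=\infty$.
Define $e_k$ for $k\in\Z$ by $e_0=0$, $e_1=1$, and $e_{k-1}+e_{k+1}=\kappa e_k$.
If $m<\infty$, then $e_k=\sin(k\pi/m)/\sin(\pi/m)$; otherwise $e_k=-e_{-k}\geq k$ for $k\geq0$.
Let $p_j$ be the reflection in the root
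\[ \gamma_j=e_{j-1}\beta_p+e_j\beta_q, \]
so that $p_0=p$, $p_1=q$, and $p_{j+1}=p_jp_{j-1}p_j$.
The usual computations in a dihedral group give:
\begin{enumerate}[label=(D\arabic*)]
\item The $p_j$ with $j\in\Z/m$ are the distinct reflections of $W_P$, and $p_jp_{j+1}=pq$.
\item $\gamma_i\wedge\gamma_j=-e_{j-i}\,\beta_p\wedge\beta_q$. If $i\neq j$ in $\Z/m$, then $|e_{j-i}|\geq1$, with equality only if $j=i\pm1$ in $\Z/m$.
\item A positive root in $P$ other than $\beta_p,\beta_q$ has both coordinates at least $1$ in the basis $\beta_p,\beta_q$. For $j\neq0$ in $\Z/m$ we have $B(\beta_{p_j},\beta_{p_{j+1}})=\kappa$.
\end{enumerate}

\subsection{Noncrossing partitions}
Let $l(u)$ be the least number of reflections with product $u$.
A \emph{factorization} of $u$ is a sequence of $l(u)$ reflections with product $u$.
Write $u\leq v$ if $l(u)+l(u^{-1}v)=l(v)$.
We have $l(w)=3$, so the interval $[1,w]$ is a graded poset of rank three.
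Its set of reflections is denoted by $R_0$, and $\varphi(u)=w^{-1}uw$ is an automorphism of it.
A \emph{Hurwitz move} replaces two consecutive terms $(r,t)$ of a factorization by $(t,trt)$ or by $(rtr,r)$.

\begin{theorem}[{\cite[Theorem 1.4]{IS10}; see \cite{BDSW14} for a short proof}]\label{thm:hurwitz}
Any two factorizations of a Coxeter element are related by Hurwitz moves.
\end{theorem}

Label each cover $u<ur$ of $[1,w]$ by $r$.
The maximal chains of an interval $[u,v]$ then correspond to the factorizations of $u^{-1}v\in[1,w]$.
A total order on $R_0$ makes this an \emph{EL-labeling} if each element of $[1,w]$ has exactly one increasing factorization, which is also its lexicographically first factorization.
A poset with an EL-labeling is \emph{EL-shellable}.

\subsection{Standard and dual Artin groups}
The \emph{braid relator} of length $m$ on $g,h$ is $(\dotsm hg)(\dotsm gh)^{-1}$, where both alternating words have $m$ letters.
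The Artin group $G_W$ is generated by $S$, with one braid relator of length $m_{st}$ for each pair with $m_{st}<\infty$.
The orbit configuration space $Y_W$ is homotopy equivalent to the Salvetti complex $X_W$ \cite{Sal94}.
If $W$ is infinite of rank three, then $X_W$ is just the $2$-complex of this presentation.

The \emph{interval complex} $K_W$ is the $\Delta$-complex with a $d$-cell $[u_1|\dotsb|u_d]$ for each chain $1<u_1<u_1u_2<\dotsb<u_1\dotsm u_d\leq w$.
The faces of a cell are obtained by deleting the first entry, deleting the last entry, or multiplying two adjacent entries.
The \emph{dual Artin group} is $W_w=\pi_1(K_W)$.
It is generated by the loops $[u]$, with a relation $[u][v]=[uv]$ for each cell $[u|v]$.
The natural map $G_W\to W_w$ sends $s\in S$ to $[s]$.
As in \cite{DPS24}, a Garside group may have infinitely many simple elements.

\begin{theorem}[{\cite{CMW04,DDGKM15}; see also \cite[Section 2]{MS17}}]\label{thm:garside}
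If $[1,w]$ is a lattice, then $W_w$ is a Garside group and $K_W$ is aspherical.
Moreover, each element of $W_w$ has a unique normal form $[w]^k[u_1]\dotsm[u_n]$ with $k\in\Z$, $1<u_i<w$, and $(u_i^{-1}w)\wedge u_{i+1}=1$.
The normal form is computable if meets in $[1,w]$ are.
\end{theorem}

\section{Factorizations of a Coxeter element}\label{sec:factorizations}

Let $\omega$ be the skew-symmetric form on $V$ with
\[ \omega(\alpha_a,\alpha_b)=\kappa_{ab},\qquad \omega(\alpha_a,\alpha_c)=\kappa_{ac},\qquad \omega(\alpha_b,\alpha_c)=\kappa_{bc}. \]

\begin{lemma}\label{lem:forms}
Let $(r_1,r_2,r_3)$ be a factorization of $w$, with roots $\beta_1,\beta_2,\beta_3$.
Then the $r_i$ generate $W$, we have $|\det(\beta_1,\beta_2,\beta_3)|=1$, and
\begin{equation}\label{eq:euler}
\omega(\beta_i,\beta_j)=-B(\beta_i,\beta_j)\qquad\text{for } i<j.
\end{equation}
In particular, if $rt$ and $tr$ both lie in $[1,w]$, then the reflections $r$ and $t$ commute.
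\end{lemma}

\begin{proof}
The three assertions hold for $(a,b,c)$ and do not depend on the signs of the roots.
A Hurwitz move exchanges two consecutive roots $\beta,\gamma$ and subtracts $B(\beta,\gamma)$ times one of them from the other.
It preserves the group generated and the absolute value of the determinant.
For the pair that is moved, both sides of \eqref{eq:euler} change sign; for the other pairs, \eqref{eq:euler} persists by linearity.
Now apply Theorem \ref{thm:hurwitz}.
For the last claim, with $r\neq t$, apply \eqref{eq:euler} in both orders to get $B(\beta_r,\beta_t)=0$.
\end{proof}

\begin{lemma}\label{lem:fixed}
If $W$ is irreducible, then $\varphi$ fixes no element of $[1,w]$ other than $1$ and $w$.
\end{lemma}

\begin{proof}
If $\varphi$ fixes $u$, then it fixes $wu^{-1}$, so it suffices to consider a fixed reflection $r$.
Write $w=rtt'$.
Then also $w=tt'r$, and \eqref{eq:euler} shows that $r$ commutes with $t$ and $t'$.
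Hence $r$ is central in $W$.
It is then a simple reflection commuting with the other two, so $W$ is reducible.
\end{proof}

\begin{lemma}\label{lem:det}
If three reflections generate $W$, then the determinant of their roots has absolute value at least $1$.
\end{lemma}

\begin{proof}
The roots span $V$, since $W$ acts trivially on the quotient by their span.
We use induction on the sum of the heights of the three positive roots.
If any two of the reflections form a canonical pair, then the determinant is $\pm1$ by (S).
Otherwise, replace a non-canonical pair by the canonical pair of its plane.
The new triple still generates $W$.
The sum of the heights drops by (D3), and the absolute value of the determinant does not increase by (D2).
\end{proof}

For $u\in[1,w]$ of length two, write $w=ru$ and put
\[ P_u=\{\gamma\in V\mid B(\beta_r,\gamma)+\omega(\beta_r,\gamma)=0\}. \]
This is a plane, since it does not contain $\beta_r$.

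\begin{proposition}\label{prop:ranktwo}
The plane $P_u$ is spanned by roots, and its canonical pair can be ordered so that $u=pq$.
The factorizations of $u$ are exactly the pairs $(p_j,p_{j+1})$ with $j\in\Z/m$.
In particular, a reflection is below $u$ if and only if its root lies in $P_u$.
\end{proposition}

\begin{proof}
Let $u=tt'$.
By Lemma \ref{lem:forms} applied to $(r,t,t')$, the roots of $t$ and $t'$ span $P_u$.
So $t=p_i$ and $t'=p_j$ for some $i\neq j$, and $r,p,q$ generate $W$.
By Lemmas \ref{lem:forms} and \ref{lem:det},
\[ 1=|\det(\beta_r,\gamma_i,\gamma_j)|=|e_{j-i}|\cdot|\det(\beta_r,\beta_p,\beta_q)|\geq|e_{j-i}|. \]
Thus $j=i\pm1$ by (D2), and $u$ is $pq$ or $qp$.
The rest follows from (D1).
\end{proof}

\begin{theorem}\label{thm:coxeter}
Each $u\in[1,w]$ is a Coxeter element of the group generated by the reflections below $u$, with respect to its canonical generators.
\end{theorem}

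\begin{proof}
For $l(u)=2$ this is Proposition \ref{prop:ranktwo}.
It is trivial for $l(u)\leq1$, and it holds for $u=w$ because $S\subseteq R_0$.
\end{proof}

\section{The noncrossing partition poset}\label{sec:poset}

\subsection{The lattice property}

\begin{theorem}\label{thm:lattice}
The poset $[1,w]$ is a lattice.
\end{theorem}

\begin{proof}
As $[1,w]$ is bounded and graded of rank three, we need only show that two distinct reflections lie below at most one element of length two.
If they lie below $u$ and $u'$, then their roots span both $P_u$ and $P_{u'}$.
By Proposition \ref{prop:ranktwo}, we get $u,u'\in\{pq,qp\}$ for a single pair $p,q$.
The last claim of Lemma \ref{lem:forms} gives $u=u'$.
\end{proof}

\subsection{Slope ordering and EL-labeling}
A cyclic permutation of $a,b,c$ replaces $w$ by a conjugate, and $[1,w]$ by an isomorphic poset.
In this subsection we may therefore assume that $\kappa_{ac}>0$, unless $\omega=0$.
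The next order plays the role of the axial ordering of \cite{PS21,DPS24}.

\begin{lemma}\label{lem:slope}
There is a total order $\prec$ on $R_0$, with $a$ first and $c$ last, such that $\omega(\beta_r,\beta_t)>0$ implies $r\prec t$.
\end{lemma}

\begin{proof}
We may assume $\kappa_{ac}>0$.
The linear forms $\xi=\omega(\,\cdot\,,\alpha_c)$ and $\eta=\omega(\alpha_a,\,\cdot\,)$ are nonnegative on positive roots.
Evaluating on simple roots shows that
\[ \kappa_{ac}\,\omega(\beta,\gamma)=\xi(\beta)\eta(\gamma)-\eta(\beta)\xi(\gamma). \]
So we order the reflections by the slope $\eta/\xi\in[0,\infty]$ of their positive roots, reading $0/0$ as $1$.
Since $a$ has slope $0$ and $c$ has slope $\infty$, ties can be broken with $a$ first and $c$ last.
\end{proof}

\begin{theorem}\label{thm:EL}
The order $\prec$ makes the labeling of $[1,w]$ by reflections an EL-labeling.
\end{theorem}

\begin{proof}
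\emph{Case 1:} $u=pq$ has length two, with notation as in Proposition \ref{prop:ranktwo}.
If $\kappa=0$, the factorizations are $(p,q)$ and $(q,p)$, and the condition is clear.
Let $\kappa>0$.
By \eqref{eq:euler} we have $\omega(\beta_p,\beta_q)=\kappa$, so $\omega(\beta_p,\gamma)>0$ for every other positive root $\gamma\in P_u$.
Hence $p$ is the first reflection below $u$, and $(p,q)$ is increasing and lexicographically first.
For $j\neq0$, (D3) and \eqref{eq:euler} give $\omega(\beta_{p_j},\beta_{p_{j+1}})=-\kappa$, so $(p_j,p_{j+1})$ is decreasing.
Note that, for every $\kappa$, the increasing factorization consists of the canonical pair.

\emph{Case 2:} $u=w$.
The factorization $(a,b,c)$ is increasing.
It is lexicographically first by the minimality of $a$ and by Case 1.
Let $(r_1,r_2,r_3)$ be any increasing factorization.
The products $r_1r_2$, $r_2r_3$, $r_1r_3$ lie in $[1,w]$, so any two of the $r_i$ form a canonical pair by Case 1.
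By Lemma \ref{lem:forms} and (S), the $r_i$ are $a,b,c$.
\end{proof}

\section{Markov descent in hyperbolic groups}\label{sec:descent}

In this section and the next, \textbf{assume that $W$ is hyperbolic}, so that $C>4$.

\subsection{Weights}
For reflections $r_1,r_2,r_3$ with roots $\beta_i$ and $b_{ij}=B(\beta_i,\beta_j)$, expanding the products gives
\begin{equation}\label{eq:trace}
\tr(r_1r_2)=b_{12}^2-1,\qquad \tr(r_1r_2r_3)=b_{12}^2+b_{13}^2+b_{23}^2-b_{12}b_{13}b_{23}-3.
\end{equation}
In particular, $\tr w=C-3$.
Define the \emph{weight} of $r\in R_0$ as $N(r)=1+\tr(rw)$.
It is invariant under $\varphi$, and $N(r)=B(\beta_t,\beta_{t'})^2$ whenever $w=rtt'$ or $w=tt'r$.
By Proposition \ref{prop:ranktwo}, the element $rw$ has finite order if and only if $N(r)<4$.

The isometry $w$ of $V$ has determinant $-1$, so its eigenvalues are $-1,\lambda,\lambda^{-1}$, where $\lambda+\lambda^{-1}=C-2>2$.
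The eigenvectors for $\lambda^{\pm1}$ are isotropic and span a plane $v^\perp$, where $wv=-v$ and $B(v,v)=2$.
This plane meets $\HH^2$ in the axis of the glide reflection $w$.
For $\beta=\beta_r$ we have
\[ \tr(rw)=\tr w-B(w\beta,\beta),\qquad (w+w^{-1})\beta=(C-2)\beta-\tfrac C2B(\beta,v)\,v, \]
and therefore
\begin{equation}\label{eq:linear}
N(r)=\tfrac C4\,B(\beta_r,v)^2.
\end{equation}

\begin{lemma}\label{lem:axis}\leavevmode
\begin{enumerate}[(a)]
\item If $r\in R_0$ and $\varphi^k(r)=r$, then $k=0$.
\item Only finitely many $\varphi$-orbits in $R_0$ have weight below a given bound.
\item If $N(r)<4$, then $r$ is in the $\varphi$-orbit of $aba$, $a$, or $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $w^k\beta_r=\pm\beta_r$ with $k\neq0$, then $\beta_r=\pm v$.
So $\varphi(r)=r$, contrary to Lemma \ref{lem:fixed}.

(b) If $|B(\beta_r,v)|<2$, the wall of $r$ crosses the axis; otherwise, its distance $d$ from the axis satisfies $2\cosh d=|B(\beta_r,v)|$.
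By \eqref{eq:linear}, every wall of bounded weight can be moved by a power of $w$ so as to meet a fixed compact set.
Only finitely many walls meet that set.

(c) The wall of $r$ crosses the axis, since $N(r)<C$.
So, for large $k$, it separates $w^{-k}D$ from $w^kD$, where $D$ is the fundamental chamber.
Hence one of its translates by powers of $w$ separates $D$ from $wD$.
The walls that do so are those of $a$, $aba$, and $abcba=\varphi^{-1}(c)$.
\end{proof}

\subsection{Triangles, flips, and fans}

\begin{definition}
A \emph{vertex} is a $\varphi$-orbit in $R_0$.
A \emph{triangle} is a sequence of reflections $(r_i)_{i\in\Z}$, taken up to shift, with $r_ir_{i+1}r_{i+2}=w$ for all $i$.
Its three \emph{corners} are the classes of indices modulo $3$.
Since $r_{i+3}=\varphi(r_i)$, each corner has a vertex and a weight.
The \emph{flip} at the corner $i$ is the triangle in which $r_{i-1},r_{i+1},r_{i+1}r_ir_{i+1}$ are consecutive.
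\end{definition}

A triangle is determined by any two consecutive terms, and it is not periodic, by Lemma \ref{lem:axis}(a).
Different corners of a triangle may have the same vertex.
A flip at one corner retains the vertices of the other two.

Fix $r\in R_0$, and let $m$ be the order of $rw$.
By Lemma \ref{lem:axis}(a) and Proposition \ref{prop:ranktwo}, the corners at the vertex of $r$, taken over all triangles, correspond bijectively to the factorizations $(r,p_j,p_{j+1})$ with $j\in\Z/m$.
Let $\tau(j)$ be the triangle through the $j$-th factorization.
We call the cyclic or bi-infinite sequence $(\tau(j))_{j\in\Z/m}$ the \emph{fan} of the vertex.
It is finite if and only if $N(r)<4$.
The flips of $\tau(j)$ at the corners of $p_j$ and $p_{j+1}$ are $\tau(j+1)$ and $\tau(j-1)$.
In particular, every flip can be undone by a flip.

\begin{lemma}\label{lem:flips}
Any two triangles are joined by a sequence of flips, and no triangle is a flip of itself.
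\end{lemma}

\begin{proof}
A Hurwitz move on $(r_i,r_{i+1})$ is a step in the fan of $r_{i-1}$, so the first claim is Theorem \ref{thm:hurwitz}.
Suppose that $(r_i)$ is its own flip at the corner $2$.
Then $r_{k+1}=r_1$ and $r_{k+2}=r_3$ for some $k$.
By Lemma \ref{lem:axis}(a), equal terms whose indices are congruent modulo $3$ have equal indices.
If $k\equiv0$, then $k=0$ and $r_2=r_3$.
If $k\equiv1$, then $k=1$ and $r_2=r_1$.
If $k\equiv2$, shifting the second equation by $k-2$ gives $r_{2k}=r_{k+1}=r_1$, so $2k=1$.
All three conclusions are absurd.
\end{proof}

Let $H(\tau)=N_1+N_2+N_3$ be the sum of the weights of the corners of a triangle $\tau$.

\begin{lemma}\label{lem:markov}\leavevmode
\begin{enumerate}[(a)]
\item Put $\Pi=H(\tau)-C$. Then $\Pi^2=N_1N_2N_3$, and the flip at the corner $i$ changes $H$ by $N_jN_k-2\Pi$, where $\{i,j,k\}=\{1,2,3\}$.
\item The flip at a corner of least weight strictly increases $H$.
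\item If the flips at two corners do not increase $H$, then the third corner has weight less than $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the notation of \eqref{eq:trace}, put $x=b_{23}$, $z=b_{12}$, and $y=xz-b_{13}$.
Then $N_1=x^2$ and $N_3=z^2$, and $N_2=y^2$ because $w=r_2(r_2r_1r_2)r_3$.
By \eqref{eq:trace},
\begin{equation}\label{eq:markov}
x^2+y^2+z^2-xyz=C,
\end{equation}
so $\Pi=xyz$.
The flip at the corner $2$ replaces the weight $y^2$ by $b_{13}^2=(xz-y)^2$, which changes $H$ by $N_1N_3-2\Pi$.
For the other corners, shift the indices.

(b) At most one weight vanishes.
Indeed, after a shift we would otherwise have $y=z=0$, so $b_{12}=b_{13}=0$ and $\varphi(r_1)=r_1$.
As (a) is symmetric, we may now assume $N_1\leq N_2\leq N_3$.
Suppose that $N_2N_3\leq2\Pi$.
Then $\Pi>0$, so the positive square roots $x\leq y\leq z$ of the weights satisfy \eqref{eq:markov} and $yz\leq2x$.
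In particular $z\leq2$.
The function $t\mapsto t^2-tyz$ increases for $t\geq yz/2$, so replacing $x$ by $y$ gives the contradiction
\[ C\leq y^2(2-z)+z^2\leq z^2(3-z)=4-(z-2)^2(z+1)\leq4. \]

(c) Let the third corner be $1$.
Adding $N_1N_2\leq2\Pi$ and $N_1N_3\leq2\Pi$, we obtain
\[ (N_1-4)(N_2+N_3-4)\leq16-4C<0. \]
By (b), $N_1$ is the least weight, so the negative factor is $N_1-4$.
\end{proof}

\subsection{Ordering the triangles}
In an infinite fan, no value of $H$ is at least as large as both neighboring values, by Lemma \ref{lem:markov}(c).
So $H$ takes each value at most twice along such a fan.
Together with Lemma \ref{lem:axis}(b), this shows that only finitely many triangles have $H$ below a given bound.
List the triangles as $\tau_0,\tau_1,\dotsc$ with $H$ weakly increasing.
Break ties arbitrarily, except that the triangle $\tau_*$ through $(aba,a,c)$ precedes all others with the same value of $H$.

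A flip is \emph{descending} if it leads to an earlier triangle.
A position in a fan is a \emph{valley} if its triangle is earlier than both neighbors, and a \emph{peak} if it is later than both.
Neighbors are distinct by Lemma \ref{lem:flips}, so valleys and peaks alternate.

\begin{lemma}\label{lem:unimodal}
Every fan has exactly one valley.
A finite fan has exactly one peak, and an infinite fan has none.
\end{lemma}

\begin{proof}
The earliest triangle of a fan gives a valley.
An infinite fan has no peak by Lemma \ref{lem:markov}(c), and hence no second valley.
Consider a finite fan of length $m$; we may assume $m\geq3$.
The plane $P_{rw}$ is positive definite, so it is not $v^\perp$, and consecutive roots $\gamma_j$ make an angle of $\pi/m$ in it.
By \eqref{eq:linear}, we have $N(p_j)=A\cos^2(\theta+j\pi/m)$ for some $A>0$ and some $\theta$.
Therefore
\[ H(\tau(j))=N(r)+A+A\cos\frac\pi m\,\cos\Big(2\theta+\frac{(2j+1)\pi}m\Big). \]
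This is a nonconstant sinusoid, sampled at $m$ equally spaced points of one period.
The samples that exceed neither neighbor are those nearest to its minimum.
There is one such sample, or two adjacent ones, so there is only one valley.
\end{proof}

Thus a fan runs strictly forward in the list as one moves away from its valley, until the peak is reached.

\begin{proposition}\label{prop:shelling}
The first triangle is $\tau_*$.
Its three vertices are distinct, and they include every vertex with a finite fan.
Each later triangle is of one of two kinds.
\begin{enumerate}[(I)]
\item The vertex of one corner occurs in no earlier triangle, while the vertices of the other two corners do. No corner is a peak.
\item All its vertices occur in earlier triangles, and exactly one corner is a peak.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show by induction along the list, as in Newman's diamond lemma, that all maximal sequences of descending flips from a triangle $\tau$ have the same endpoint.
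Descending flips at two corners of $\tau$ lead to the two neighbors of $\tau$ in the fan of the third corner.
From both neighbors one can descend along this fan to its valley, so their endpoints agree by induction.

By Lemma \ref{lem:flips}, all triangles then have the same endpoint.
So $\tau_0$ is the only triangle without a descending flip.
The weights of $\tau_*$ are $\kappa_{ac}^2,\kappa_{bc}^2,\kappa_{ab}^2$, so $\Pi=-\kappa_{ab}\kappa_{ac}\kappa_{bc}\leq0$, and no flip of $\tau_*$ decreases $H$ by Lemma \ref{lem:markov}(a).
Our rule for ties gives $\tau_*=\tau_0$.
Its three corners are valleys, so they belong to three different fans.
The assertion on finite fans is Lemma \ref{lem:axis}(c).

By Lemma \ref{lem:markov}(b), a later triangle has descending flips at exactly one or exactly two corners.
In the first case, that corner is the valley of its fan, so its vertex is new.
The other two vertices occur in the flipped triangle, and we have (I).
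In the second case, only the third corner is a peak.
Each vertex occurs in one of the two flipped triangles, and we have (II).
\end{proof}

\begin{example}
For the labels $(2,3,7)$, put $Z=4\cos^2(\pi/7)$ and $Z'=(Z-1)^2$.
The first five triangles have weights $(0,1,Z)$, $(0,1,Z)$, $(1,Z,Z)$, $(Z,Z,Z')$, and $(Z,Z',Z')$.
The triangles $\tau_1,\tau_2,\tau_4$ close the fans of lengths $2,3,7$.
All other triangles after $\tau_0$ are of kind (I).
\end{example}

\section{The homotopy type of the interval complex}\label{sec:complex}

We now build $K_W$ one triangle at a time.
The following computation identifies the relation that appears when a fan is closed.

\begin{lemma}\label{lem:braid}
Let $(g_j)_{j\in\Z}$ be elements of a group such that $g_jg_{j+1}$ is independent of $j$, and let $m\geq2$.
For all $i$ and $j$, the element $g_ig_{i+m}^{-1}$ is conjugate to the braid relator of length $m$ on $g_j,g_{j+1}$ or to its inverse.
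\end{lemma}

\begin{proof}
We have $g_{i+1}g_{i+m+1}^{-1}=g_i^{-1}g_{i+m}$, which is conjugate to the inverse of $g_ig_{i+m}^{-1}$.
So we may take $i=j$.
Let $A_k$ be the alternating product of $k$ letters $g_j,g_{j+1}$ ending in $g_{j+1}$.
Induction on $k\geq1$ gives $g_{j+k}=A_{k-1}^{-1}A_k$.
Hence $g_jg_{j+m}^{-1}$ is conjugate to $A_{m-1}g_jA_m^{-1}$, which is the braid relator.
\end{proof}

The cells of $K_W$ other than $[\,]$ and $[w]$ are partitioned into \emph{zigzags}, one for the vertex of each $r\in R_0$ and one for each triangle $(r_i)$:
\begin{gather*}
\dotsb>[r]<[r\,|\,rw]>[rw]<[rw\,|\,\varphi(r)]>[\varphi(r)]<\dotsb,\\
\dotsb>[r_1|r_2]<[r_1|r_2|r_3]>[r_2|r_3]<[r_2|r_3|r_4]>[r_3|r_4]<\dotsb.
\end{gather*}
Here $<$ denotes the face relation.
No cell is repeated in a zigzag, by Lemma \ref{lem:axis}(a).
We call the faces of its cells that lie outside a zigzag its \emph{outer faces}.
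For a vertex, these are $[\,]$ and $[w]$.
For a triangle, the other outer faces lie in the zigzags of its vertices; for example, $[r_1r_2]$ and $[r_1r_2|r_3]$ lie in the zigzag of $r_3$.

An \emph{expansion} adds a cell together with a free face of it.
A finite or infinite sequence of expansions is a homotopy equivalence.
Working outward along a zigzag, we see:
\begin{enumerate}[(Z)]
\item If a subcomplex meets a zigzag in a nonempty finite interval and contains its outer faces, then the rest of the zigzag can be added by expansions.
\end{enumerate}

\begin{theorem}\label{thm:equivalence}
If $W$ is hyperbolic, there is a homotopy equivalence $X_W\to K_W$ that induces $s\mapsto[s]$ on fundamental groups.
\end{theorem}

\begin{proof}
Let $K_n$ be the subcomplex consisting of $[\,]$, $[w]$, and the zigzags of $\tau_0,\dotsc,\tau_n$ and of their vertices.
The union of the $K_n$ is $K_W$.

\emph{Step 1: the first triangle.}
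Write $\tau_0=(r_i)$ with $(r_1,r_2,r_3,r_4)=(aba,a,c,cbc)$.
Start from the wedge of the circles $[r_1],[r_2],[r_3]$.
Expand by $[r_1|r_2]$ with free face $[r_1r_2]$, and then by $[r_1r_2|r_3]$ with free face $[w]$.
Since the three vertices are distinct, we can apply (Z) to each of their zigzags, and then to that of $\tau_0$.
So $K_0$ is obtained from the wedge by expansions.

Let $X_0$ be the $1$-skeleton of $X_W$.
We get a homotopy equivalence $f_0\colon X_0\to K_0$ by setting
\[ a\mapsto[a],\qquad b\mapsto[a]^{-1}[aba][a],\qquad c\mapsto[c]. \]
Identify $\pi_1(K_0)$ with the free group on $a,b,c$ by means of $f_0$.
Then $[w]=[r_1][r_2][r_3]=abc$, and the zigzag of $r_1$ gives $[r_4]=[w]^{-1}[r_1][w]$.
Hence
\begin{equation}\label{eq:pairs}
\big([r_1],[r_2],[r_3],[r_4]\big)=(aba^{-1},\,a,\,c,\,c^{-1}bc).
\end{equation}
The three consecutive pairs in \eqref{eq:pairs} are conjugate to $(b,a)$, $(a,c)$, and $(c,b)$.
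They represent $\tau_0$ in the fans of $r_0,r_1,r_2$, whose lengths are $m_{ab},m_{ac},m_{bc}$.

\emph{Step 2: a triangle of kind (I).}
Let $\tau_n=(t_i)$, with the new vertex at $t_3$.
Expand $K_{n-1}$ by $[t_1|t_2]$ with free face $[t_1t_2]$.
Then apply (Z) to the zigzag of $t_3$ and to that of $\tau_n$.
Thus $K_{n-1}\hookrightarrow K_n$ is a homotopy equivalence.

\emph{Step 3: a triangle of kind (II).}
By Proposition \ref{prop:shelling}, $\tau_n$ is at the peak of the fan of some $r\in\{r_0,r_1,r_2\}$.
Let $m<\infty$ be the length of this fan, and renumber the $p_j$ cyclically so that the peak is $(r,p_m,p_1)$.
By (Z), $K_n$ is obtained from $K_{n-1}\cup[p_m|p_1]$ by expansions.

All other positions of the fan belong to earlier triangles, so $K_{n-1}$ contains $[p_j|p_{j+1}]$ for $1\leq j<m$.
The classes $g_j=[p_j]\in\pi_1(K_{n-1})$, for $1\leq j\leq m$, therefore extend to a sequence with $g_jg_{j+1}=[rw]$ for all $j\in\Z$.
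The cell $[p_m|p_1]$ is attached along
\[ g_mg_1[rw]^{-1}=g_m\,(g_1g_{m+1}^{-1})\,g_m^{-1}. \]
One of the pairs $(g_j,g_{j+1})$ comes from $\tau_0$.
By Lemma \ref{lem:braid} and \eqref{eq:pairs}, the attaching loop is therefore, up to free homotopy and orientation, the image under $f_0$ of a defining relator of $G_W$.
This is the relator on $\{a,b\}$, $\{a,c\}$, or $\{b,c\}$, according as $r$ is $r_0$, $r_1$, or $r_2$.

\emph{Step 4: conclusion.}
Let $X_n\subseteq X_W$ consist of $X_0$ and the $2$-cells of the relators met up to time $n$.
Each finite fan has exactly one peak, so each relator is met exactly once, and eventually $X_n=X_W$.
A homotopy equivalence extends to a homotopy equivalence when cells are attached on both sides along corresponding homotopy classes \cite[Lemmas 3.6 and 3.7]{Mil63}.
So $f_0$ extends successively to homotopy equivalences $f_n\colon X_n\to K_n$.
Their union $X_W\to K_W$ is an isomorphism on all homotopy groups by compactness, and hence a homotopy equivalence.
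Finally, $[aba][a]=[ab]=[a][b]$ in $W_w$, so $b$ is sent to $[b]$.
\end{proof}

\section{Consequences for Artin groups}\label{sec:consequences}

Let $W$ again be any Coxeter group of rank three.
Parts (i)--(iii) of Main Theorem \ref{main1} are Theorems \ref{thm:lattice}, \ref{thm:EL}, and \ref{thm:coxeter}.
The next three results complete the proofs of both main theorems.

\begin{theorem}\label{thm:iso}
The natural map $G_W\to W_w$ is an isomorphism, $G_W$ is a Garside group, and $Y_W$ is aspherical.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:lattice} and \ref{thm:garside}, $W_w$ is a Garside group and $K_W$ is aspherical.
So the second claim follows from the first, and for hyperbolic $W$ all three follow from Theorem \ref{thm:equivalence}.

For finite $W$, the isomorphism is proved in \cite{Bes03,BW02} and the asphericity of $Y_W$ in \cite{Del72}.
For $\tilde A_2,\tilde C_2,\tilde G_2$, they are proved in \cite{MS17} and \cite{PS21}.
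In the remaining type $A_1\times\tilde A_1$, write $w=su$ with $s\in S$ central.
Then $[1,w]=\{1,s\}\times[1,u]$, so
\[ W_w=\Z\times\big\langle [u],[p_j]\ \big|\ [p_j][p_{j+1}]=[u],\ j\in\Z\big\rangle. \]
The second factor is free on $[p_0],[p_1]$, which gives the isomorphism.
Here $X_W=S^1\times(S^1\vee S^1)$ is aspherical.
\end{proof}

\begin{theorem}
The word problem in $G_W$ is solvable.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:garside} and \ref{thm:iso}, it suffices to compute meets in $[1,w]$.
We represent elements of $W$ by matrices of real algebraic numbers.
For $u$ of length two, Proposition \ref{prop:ranktwo} decides whether a given reflection is below $u$.
This leaves the meet of distinct elements $u,u'$ of length two.
It is the reflection with root on the line $P_u\cap P_{u'}$ if there is one, and $1$ otherwise.

To decide which, search through the factorizations of $u$ for one whose positive roots have nonpositive product.
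By (D3), it consists of the canonical pair $p,q$.
The line contains at most two vectors $\gamma$ with $B(\gamma,\gamma)=2$.
Each has to be compared with only finitely many roots $\gamma_j$, since either $m<\infty$ or $|e_j|\geq|j|$ for all $j$.
\end{proof}

The last proof is the usual normal form argument, as in \cite{MS17,DPS24}.

\begin{theorem}
If $W$ is infinite and irreducible, then the center of $G_W$ is trivial.
\end{theorem}

\begin{proof}
Conjugation by $[w]$ applies $\varphi$ to each factor of a normal form in $W_w\cong G_W$, and the result is again a normal form.
By uniqueness and Lemma \ref{lem:fixed}, a central element is a power $[w]^k$.
Its image $w^k$ is central in $W$.
An infinite irreducible Coxeter group has trivial center \cite[Section 6.3]{Hum90}, and its Coxeter elements have infinite order \cite{How82}.
Hence $k=0$.
\end{proof}

\end{document}
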